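\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{Dilating $K$-correspondences on hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
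\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\C$ with a nowhere vanishing holomorphic volume form $\Omega$. A $K$-autocorrespondence of $X$ is an irreducible subvariety of $X\times X$, generically finite over both factors, on which $\pr_2^*\Omega=\lambda\pr_1^*\Omega$ for a constant $\lambda$. We call $\lambda$ the multiplier, and we call the correspondence dilating if $|\lambda|\ne1$. The model is multiplication by an integer on an abelian variety.

Voisin \cite{V1} introduced these correspondences in her work on Kobayashi's conjecture on measure hyperbolicity. She showed that a dilating one forces her intrinsic pseudo-volume form to vanish, and she constructed them on large classes of Calabi--Yau varieties. This leaves the problem of whether they exist on every variety with trivial canonical bundle.

For hyperk\"ahler manifolds, the evident examples come from a Lagrangian fibration or from a $K3$ surface. Both sources disappear when the Picard number is 1. For the variety of lines on a cubic fourfold, Voisin found a rational self-map of degree $16$ \cite{V1}. Its construction uses the projective geometry of the cubic, and it covers one of the infinitely many 20-dimensional families of polarized fourfolds of $K3^{[2]}$-type.

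In this paper, we solve the problem for all of these families.

\begin{thm}\label{thm:main}
Every projective hyperk\"ahler fourfold of $K3^{[2]}$-type has a $K$-autocorrespondence with multiplier $\lambda\in\Q^\times$, $|\lambda|\neq1$.
\end{thm}

The idea of the proof is as follows. Let $\sigma$ be the symplectic form and $D\subset X$ a uniruled divisor. We look for subvarieties of $X\times D\times D$ which dominate $X$ and on which
\[
\pr_0^*\sigma=a\pr_1^*\sigma+b\pr_2^*\sigma .
\]
They give surface decompositions in the sense of Voisin \cite{V2}, who obtained such decompositions for explicit families by cutting a triangle variety with coisotropic subvarieties. One decomposition is not enough for our purpose. We need two of them, with the same $D$ and with different values of $|ab|$.

To find them, we realize a very general $X$ as the smallest stratum of a deformation of O'Grady's singular moduli space of sheaves \cite{OG}. The resolution $M$ of this space has Picard number 2. If $\NS(M)$ is anisotropic, then $M$ has a monodromy operator of infinite order preserving the Hodge structure, and by Huybrechts \cite{H} it is induced by an effective cycle. Using the description of $H^*(M)$ by Green, Kim, Laza and Robles \cite{GKLR}, we show that the powers of this cycle produce the weights $(\frac12,\frac12)$ and $(2,-1)$. If $\NS(M)$ is isotropic, we use the group law of a Lagrangian fibration instead.

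In section \ref{sect:corr}, we reduce the theorem to the construction of two decompositions on a very general fourfold. In section \ref{sect:tenfold}, we construct $M$ and compute the classes of the subvarieties we need. The decompositions are constructed in section \ref{sect:exist}.

The result has two limitations. It concerns one deformation type, and the problem remains open for $K3^{[n]}$-type with $n\ge3$. Also, our correspondences rescale the volume form $\sigma^2$, and we do not claim that they rescale $\sigma$.

\section{Correspondences}\label{sect:corr}

Notation: Let $X$ be a hyperk\"ahler manifold with a symplectic form $\sigma$. For a morphism $x:W\to X$ from a smooth variety, we write $\sigma(x):=x^*\sigma$. A cover of a smooth projective variety $W$ is a surjective morphism $W'\to W$ from a smooth projective variety. An identity between holomorphic forms on $W$ can be checked in cohomology, and it can be checked on a cover.

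\subsection{Weighted decompositions}

Let $X$ be a projective hyperk\"ahler fourfold. We take $\Omega=\sigma^2$. Let $D\subset X$ be an irreducible uniruled divisor. There are a smooth projective surface $B$ and a dominant rational map $B\times\PP^1\dashrightarrow D$. By resolving it, we get a smooth projective threefold $\widetilde D$ with surjective morphisms to $D$ and to $B$. The pull-back of $\sigma$ to $\widetilde D$ is the pull-back of a holomorphic 2-form $\sigma_B$ on $B$.

\begin{defn}
Let $a,b\in\Q^\times$. A decomposition of $(X,D)$ of weight $(a,b)$ is a smooth projective variety $W$ with a surjective morphism $x:W\to X$ and morphisms $y_1,y_2:W\to D$ such that
\[
\sigma(x)=a\,\sigma(y_1)+b\,\sigma(y_2).
\]
\end{defn}

\begin{lem}\label{lem:compose}
Assume that $(X,D)$ has decompositions of weights $(a,b)$ and $(a',b')$. Then $X$ has a $K$-autocorrespondence with multiplier $a'b'/(ab)$.
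\end{lem}

\begin{proof}
Let $W$ be the first decomposition. Replacing $W$ by a cover, we may lift $y_1,y_2$ to $\widetilde D$. Thus we get a morphism $\psi:W\to B\times B$. Cutting $W$ by general hyperplanes, we may assume that $\dim W=4$. Then
\begin{equation}\label{eq:volume}
\sigma(x)^2=2ab\,\psi^*(\pr_1^*\sigma_B\wedge\pr_2^*\sigma_B).
\end{equation}
The left hand side is not zero. Hence $\psi$ is generically finite and surjective. We treat the second decomposition $W'$ in the same way, and take a component of $W\times_{B\times B}W'$ dominating $B\times B$. By \eqref{eq:volume}, its image under $(x,x')$ is the required correspondence.
\end{proof}

\subsection{Specialization}

\begin{lem}\label{lem:special}
Let $\mathcal X\to\mathcal H$ be a smooth projective family of hyperk\"ahler fourfolds over a variety, and let $\lambda\in\C^\times$. The points $s$ such that $\mathcal X_s$ has a $K$-autocorrespondence with multiplier $\lambda$ form a countable union of closed analytic subsets of $\mathcal H$.
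\end{lem}

\begin{proof}
We set $\tau:=\pr_2^*\sigma^2-\lambda\pr_1^*\sigma^2$ on $\mathcal X_s\times\mathcal X_s$. Let $Z=\sum m_iZ_i$ be an effective 4-cycle. If $\tau$ vanishes on all $Z_i$, then $[Z]\cup\tau=0$. Conversely, $[Z]\cup\tau=0$ gives $\sum m_i\int_{Z_i}\tau\wedge\bar\tau=0$. Each integrand is non-negative, so $\tau$ vanishes on all $Z_i$. In this case, a component which dominates the first factor also dominates the second.

Thus $\mathcal X_s$ has the required correspondence if and only if there is an effective $Z$ with $\pr_{1*}Z\ne0$ and $[Z]\cup\tau=0$. The relative Chow variety has countably many components, and each is proper over $\mathcal H$. On a component, the first condition is constant and the second is closed analytic.
\end{proof}

\subsection{Cycles inducing parallel transport}

We use the following consequence of the global Torelli theorem and of results of Huybrechts \cite{H}; see \cite[Thms. 2.2, 3.1, 3.2]{Ma}.

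\begin{thm}\label{thm:cycle}
Let $M,M'$ be projective hyperk\"ahler manifolds. Assume one of the following.
\begin{enumerate}
\item[(i)] $M$ and $M'$ are birational.
\item[(ii)] $M=M'$, and $g$ is a monodromy operator of $H^2(M,\Z)$ preserving the Hodge structure.
\end{enumerate}
Then there is an effective cycle $\Gamma\subset M\times M'$ of dimension $\dim M$ such that $G:=[\Gamma]_*:H^*(M,\Z)\to H^*(M',\Z)$ is a parallel transport operator. In case (ii), we can take $G_{|H^2}=g$.
\end{thm}

In particular, $G$ is a ring isomorphism preserving the integral. We set $\sigma':=G(\sigma)$.

\begin{lem}\label{lem:Gamma}
Let $(z,z'):W\to M\times M'$ be a morphism from a smooth projective variety whose image is contained in $|\Gamma|$. Then $\sigma(z)=\sigma'(z')$.
\end{lem}

\begin{proof}
We set $\tau:=\pr_1^*\sigma-\pr_2^*\sigma'$. The class $[\Gamma]\cup\tau$ acts as $\gamma\mapsto G(\sigma\gamma)-\sigma'G(\gamma)=0$. Hence it is zero, and $\int_\Gamma\tau\bar\tau\omega^{\dim M-2}=0$ for a K\"ahler form $\omega$. The integrand is non-negative, so $\tau$ vanishes on a resolution of each component of $\Gamma$. A cover of $W$ maps to one of these resolutions.
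\end{proof}

\section{The tenfold attached to a fourfold}\label{sect:tenfold}

\subsection{Construction}

Let $S$ be a projective $K3$ surface with $\Pic(S)=\Z H$. We set $X_0:=S^{[2]}$.

\begin{prop}\label{prop:tenfold}
Let $X$ be a sufficiently small deformation of $X_0$. There are a hyperk\"ahler manifold $M$ of OG10-type, a bimeromorphic morphism $\pi:M\to N$ to a compact complex space, and a double cover $\nu:X\times X\to\Sing N$ ramified along the diagonal $\Delta_X$, with the following properties.
\begin{enumerate}
\item[(1)] $E:=\pi^{-1}(\Sing N)$ is a divisor. If $\delta$ is its class, then $-\delta$ is $\pi$-ample. Away from $\nu(\Delta_X)$, the morphism $E\to\Sing N$ is a smooth $\PP^1$-fibration, and $\delta$ restricts to its relative canonical class in rational cohomology.
\item[(2)] $Z_1:=\pi^{-1}(\nu(\Delta_X))\to X$ is a smooth fibration whose fibers $Q_x$ are 3-dimensional quadrics.
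\item[(3)] $(\delta,\delta)\ne0$, and $\pi^*$ identifies $H^2(N,\Q)$ with $\delta^\perp$. There is an isomorphism of Hodge structures $\theta:H^2(X,\Q)\to\delta^\perp$ such that $\nu^*\theta(\mu)=\mu\otimes1+1\otimes\mu$. It preserves the Beauville forms up to a positive constant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_0$ be the moduli space of semi-stable sheaves on $S$ with Mukai vector $(2,0,-2)$. The following facts are proved in \cite{OG}, \cite{LS}, \cite{R}, \cite{PR}. The singular locus of $N_0$ is $\Sym^2X_0$. The blow-up of the reduced singular locus is a hyperk\"ahler manifold $M_0$ with $b_2=24$, for which (1) and (2) hold. The group $H^2(N_0,\Q)$ has dimension $23$ and injects into $H^2(M_0,\Q)$.

By \cite{BL}, the universal locally trivial deformation $\{N_t\}$ of $N_0$ has a smooth base $\mathcal U$ of dimension 21, which we take to be a small ball. Moreover, its period map is an open embedding into the quadric in $\PP(H^2(N_0,\C))$. The singular loci $\Sigma_t$ of $N_t$, the singular loci $X_t$ of $\Sigma_t$, and the blow-ups $M_t$ are compatible with the local trivializations. Hence they form families, and (1) and (2) persist.

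We construct $\nu$. Blowing up $X_t$ in $\Sigma_t$, we get a smooth proper family with a smooth relative divisor. Hence the manifolds $\Sigma_t\setminus X_t$ form a differentiable fiber bundle, and the double cover of the central fiber extends over $\mathcal U$. Near a point of $X_t$, the family is $\C^4\times(\C^4/{\pm1})\times\mathcal U$. So the covers extend to a smooth proper deformation of $X_0\times X_0$.

Since $H^0(T_{X_0})=H^1(\mathcal O_{X_0})=0$, every small deformation of $X_0\times X_0$ is a product. The ramification locus $X_t$ is a small deformation of the diagonal, so it maps isomorphically to both factors. This gives $\nu$.

The class $\delta$ is orthogonal to the periods of all $M_t$, and these span $H^2(N_0,\C)$. Hence $H^2(N_0,\Q)=\delta^\perp$. Since $\delta$ is non-zero on the fibers of $\pi$, we have $\delta\notin\delta^\perp$.

By symmetry at $t=0$, we can write $\nu^*\gamma=r(\gamma)\otimes1+1\otimes r(\gamma)$. The map $2r$, followed by the injection $H^2(X_t)\to H^2(Z_1)$, is the restriction to $Z_1$. Hence $r$ is a morphism of Hodge structures for all $t$. It does not kill an ample class of $N_0$. For very general $t$, the Hodge structure $\delta^\perp$ is irreducible. Therefore $r$ is injective, and so it is an isomorphism (cf.\ \cite{BG}). We set $\theta:=r^{-1}$.

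The map $r$ takes an open subset of one period quadric into the other. Thus it preserves the forms up to a constant, which is positive because $(\sigma,\bar\sigma)>0$ on both sides. It also follows that $\mathcal U\to\Def(X_0)$ is a local isomorphism. Hence every small deformation of $X_0$ is some $X_t$.
\end{proof}

We identify $H^2(X,\Q)$ with $\delta^\perp$ by $\theta$, and we denote both symplectic forms by $\sigma$. The Beauville form of $M$ is denoted by $(\;\;,\;\;)$, and we set $q(\xi):=(\xi,\xi)$. Property (3) gives the following.

\begin{lem}\label{lem:sum}
Let $W$ be a smooth projective variety with morphisms $z:W\to M$ and $y_1,y_2:W\to X$ such that $\pi(z)=\nu(y_1,y_2)$. Then $\sigma(z)=\sigma(y_1)+\sigma(y_2)$.
\end{lem}

\subsection{Cohomology}\label{subsect:coh}

We fix a primitive class $h\in\NS(X_0)$ with $q(h)>0$. From now on, $X$ is a very general small deformation of $X_0$ on which $h$ remains algebraic. Then
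\[
\NS(X)_\Q=\Q h,\qquad \NS(M)_\Q=\Q h\oplus\Q\delta .
\]
By Huybrechts' criterion \cite{H}, both $X$ and $M$ are projective. Changing the sign of $h$ if necessary, we assume that $h$ is ample on $X$. By \cite[Thm. 1.1 and the remarks following it]{CMP}, $X$ contains an irreducible uniruled divisor $D$. Its class is a positive multiple of $h$.

We set $T:=\NS(M)_\Q^\perp$, which has dimension 22. The Lie algebra $\so(H^2(M,\Q))$ acts on $H^*(M,\Q)$ as a part of the Looijenga--Lunts--Verbitsky algebra. Its complexification contains the operator defining the Hodge decomposition \cite{GKLR}. Since $X$ is very general, $\so(T)$ is the smallest rational subalgebra containing this operator. Hence every rational Hodge class of $M$ is killed by $\so(T)$.

Let $SH^*\subset H^*(M,\Q)$ be the subalgebra generated by $H^2$, and let $P^*$ be its orthogonal complement. Then $H^*=SH^*\oplus P^*$ as $SH^*$-modules, and $SH^{2k}=\Sym^kH^2$ for $k\le5$. By \cite[Thm. 3.26]{GKLR}, $P^*$ is the irreducible $\so_{26}$-module of highest weight $(2,2)$. Its restriction to $\so(H^2)=\so_{24}$ gives
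\begin{equation}\label{eq:P}
P^6\cong V_{(2)},\qquad P^8\cong V_{(2,1)}\oplus V_{(1)},
\end{equation}
where $V_\mu$ is the irreducible module of highest weight $\mu$. Thus, for $k=3,4$, the space $P^{2k}$ is a sum of distinct irreducible submodules of $(H^2)^{\otimes(k-1)}$.

For $\gamma\in H^{2k}(M)$ with $k\le 5$, let $\gamma^s\in\Sym^kH^2$ be its component in $SH^*$. We regard it as a polynomial $\widehat\gamma$ on $H^2$, by sending $\lambda_1\cdots\lambda_k$ to $\xi\mapsto\prod_i(\lambda_i,\xi)$.

We recall Fujiki's formula
\begin{equation}\label{eq:Fujiki}
\int_M\lambda_1\cdots\lambda_{10}=c\sum\prod_{\{i,j\}}(\lambda_i,\lambda_j),\qquad c>0,
\end{equation}
where the sum runs over the partitions of $\{1,\dots,10\}$ into pairs. Let $e\in\NS(M)_\R$ be isotropic and let $\omega\in H^2$. Then \eqref{eq:Fujiki} gives, for $\gamma\in H^6$,
\begin{equation}\label{eq:isotropic}
\int_M\gamma\, e^3(\sigma\bar\sigma)^2=c_1\widehat\gamma(e),\qquad
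\int_M\gamma\, e^5\omega^2=c_2\widehat\gamma(e)(e,\omega)^2,
\end{equation}
with non-zero constants $c_1,c_2$. If $e\ne0$, then $(e,\delta)\neq0$ and $(e,h)\ne0$, since $h$ and $\delta$ form an orthogonal basis of $\NS(M)_\R$.

\subsection{Classes of subvarieties}

Besides $Z_1$ and $Q_x$, we consider
\[
Z_2:=\overline{\pi^{-1}\nu(D\times D\setminus\Delta_X)},\qquad
Z_3:=\pi^{-1}\nu(\Delta_D).
\]
They have dimensions $7$ and $6$. For $x\notin D$, let $F_x$ be the 4-cycle on $M$ which is the push-forward of the $\PP^1$-fibration $E\times_N(\{x\}\times D)$. The classes of $Q_x$ and $F_x$ do not depend on $x$.

\begin{lem}\label{lem:QF}
There are constants $\kappa,\kappa'\ne0$ and $\beta$ such that, for $\xi\in H^2(M)$,
\[
\int_{Q_x}\xi^3=\kappa(\delta,\xi)^3,\qquad
\int_{F_x}\xi^4=\kappa'(\delta,\xi)(h,\xi)\bigl(q(\xi)+\beta(\delta,\xi)^2\bigr).
\]
\end{lem}

\begin{proof}
We write $\xi=\mu+s\delta$ with $\mu\in\delta^\perp$. On $Q_x$, the class $\mu$ vanishes and $-\delta$ is ample. This proves the first formula.

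On $F_x$, the class $\mu$ is pulled back from the threefold $D$. The same holds for $\delta^2$, since it is the square of the relative canonical class of a $\PP^1$-fibration. Hence
\[
\int_{F_x}\xi^4=-8s\int_D\mu^3+4s^3\int_{F_x}\mu\delta^3 .
\]
By Fujiki's formula on $X$, the first integral is a non-zero multiple of $q(\mu)(h,\mu)$. The second is the pairing of $\mu$ with a Hodge class, so it is a multiple of $(h,\mu)$. Since $q(\mu)=q(\xi)-s^2q(\delta)$, we get our claim.
\end{proof}

Let $\{\epsilon_i\}$ and $\{\epsilon_i^*\}$ be dual bases of $H^2$. We set $q^\vee:=\sum_i\epsilon_i\epsilon_i^*\in\Sym^2H^2$, and we define $q_T^\vee\in\Sym^2T$ in the same way. Let $\Box:=\sum_i\partial_{\epsilon_i}\partial_{\epsilon_i^*}$ be the Laplacian.

\begin{lem}\label{lem:Z}
Let $e\in\NS(M)_\R$ be a non-zero isotropic vector.
\begin{enumerate}
\item[(1)] $\widehat{Z}_1(e)\ne0$.
\item[(2)] $\widehat{Z}_2$ does not vanish identically on $\NS(M)_\R$.
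\item[(3)] $\widehat{Z}_3(e)\neq0$ and $(\Box\widehat{Z}_3)(e)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:sum}, the restriction of $\sigma$ to $Z_1$ is the pull-back of $2\sigma$ from $X$. Hence
\[
\int_{Z_1}e^3(\sigma\bar\sigma)^2=16\int_{Q_x}e^3\int_X(\sigma\bar\sigma)^2\ne0 .
\]
The claim follows from \eqref{eq:isotropic}.

(2) Since $[Z_2]^s$ is killed by $\so(T)$, we can write
\[
[Z_2]^s=\gamma+\lambda q_T^\vee,\qquad \gamma\in\Sym^3\NS(M)_\Q,\quad\lambda\in\NS(M)_\Q .
\]
Assume that the claim is false. Then $\gamma=0$. On a cover of a resolution of $Z_2$, the symplectic form is $\sigma(y_1)+\sigma(y_2)$ with $y_i$ taking values in $D$. Since $\sigma(y_i)^2=0$, its cube is zero. By \eqref{eq:Fujiki}, for every $\lambda'\in\NS(M)$ we get
\[
0=\int_{Z_2}\lambda'(\sigma\bar\sigma)^3=c\cdot(22+6)\cdot3!\,(\sigma,\bar\sigma)^3(\lambda,\lambda').
\]
Hence $\lambda=0$ and $[Z_2]^s=0$. This contradicts $\int_{Z_2}\omega^7>0$ for an ample class $\omega$.

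(3) The subvariety $Z_1$ exists on $M_t$ for all $t\in\mathcal U$. Hence its class is killed by $\so(\delta^\perp)$. By (1), $[Z_1]^s$ is then a non-zero multiple of $\delta^3+a\,\delta q^\vee$ for some $a$. We have $\int_{Z_1}\delta(\sigma\bar\sigma)^3=0$. By \eqref{eq:Fujiki}, this means
\[
3q(\delta)^2+(24+8)\,a\,q(\delta)=0,\qquad\text{that is,}\qquad a=-\tfrac{3}{32}q(\delta).
\]
The class $[Z_3]$ is a positive multiple of $h[Z_1]$. So, up to a non-zero constant,
\[
\widehat Z_3(\xi)=(h,\xi)(\delta,\xi)^3+a\,(h,\xi)(\delta,\xi)q(\xi).
\]
Since $(h,\delta)=0$ and $\Box q=48$, we get
\[
(\Box\widehat Z_3)(\xi)=\bigl(6q(\delta)+56a\bigr)(h,\xi)(\delta,\xi)=\tfrac34\,q(\delta)(h,\xi)(\delta,\xi).
\]
Neither polynomial vanishes at $e$.
\end{proof}

\section{Existence of dilating correspondences}\label{sect:exist}

We keep the notation of subsection \ref{subsect:coh}. The lattice $\NS(M)$ has signature $(1,1)$.

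\subsection{The anisotropic case}

\begin{prop}\label{prop:aniso}
Assume that $\NS(M)$ has no non-zero isotropic vector. Then $(X,D)$ has decompositions of weights $(\frac12,\frac12)$ and $(2,-1)$.
\end{prop}

We divide the proof into three steps.

\medskip
Step 1 (A monodromy operator): By Pell's equation, $\NS(M)$ has an isometry with eigenvalues $u,u^{-1}$, where $u>1$. A power of it acts trivially on the discriminant group, and hence extends to $H^2(M,\Z)$ by the identity on $T$. The monodromy group has finite index in the orthogonal group \cite{On}. Replacing the isometry by a further power, we get a monodromy operator $g$ which is the identity on $T$. Let $\Gamma$ and $G$ be as in Theorem \ref{thm:cycle}. Then $G(\sigma)=\sigma$.

We write $\delta=e_++e_-$ with $g^{-1}e_\pm=u^{\pm1}e_\pm$. The vectors $e_\pm\in\NS(M)_\R$ are non-zero and isotropic, and $h$ is a non-zero multiple of $e_+-e_-$.

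\begin{lem}\label{lem:parity}
Let $k\in\{3,4\}$. Let $Z$ and $F$ be algebraic cycles on $M$ of codimension $k$ and of dimension $k$ respectively. If $\int_FG^n[Z]=0$ for all $n\ge1$, then $\int_FG^n[Z]^s=0$ for all $n\geq 1$.
\end{lem}

\begin{proof}
Since $G$ is a ring automorphism preserving the integral, it preserves $SH^*$ and $P^*$. It also normalizes the action of $\so(H^2)$, on which it induces the conjugation by $g$. Hence it preserves each summand in \eqref{eq:P}. By Schur's lemma, it acts on a summand as a scalar times the natural action of $g$. The summands are defined over $\Q$, the operator $G$ preserves a lattice, and the natural action of $g$ has determinant 1. Therefore the scalar has absolute value 1.

There is no non-zero $\so(T)$-invariant vector in $T$ or in $T^{\otimes3}$. So, for $j\le4$, the eigenvalues of $g$ on the $\so(T)$-invariant part of $(H^2)^{\otimes j}$ are of the form $u^i$ with $i\equiv j\bmod2$.

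Thus $[Z]^s$ is a sum of eigenvectors of $G$ with eigenvalues $u^i$, $i\equiv k\bmod 2$. On the other hand, $[Z]-[Z]^s$ is a sum of eigenvectors whose eigenvalues have absolute values $u^i$, $i\equiv k-1\bmod2$. Geometric sequences with distinct ratios are linearly independent, so the claim follows.
\end{proof}

Step 2 (Two intersection numbers): We shall show that there are $n,n'\ge1$ with
\begin{equation}\label{eq:nonzero}
\int_{Q_x}G^n[Z_2]\ne0,\qquad\int_{F_x}G^{n'}[Z_3]\ne0 .
\end{equation}
By Lemma \ref{lem:parity}, we may replace $[Z_i]$ by $[Z_i]^s$. By Lemma \ref{lem:QF},
\[
\int_{Q_x}G^n[Z_2]^s=\kappa\,\widehat Z_2(u^ne_++u^{-n}e_-).
\]
The four coefficients of the binary cubic $\widehat Z_2{}_{|\NS(M)_\R}$ are multiplied here by distinct powers of $u^n$. Hence the first claim follows from Lemma \ref{lem:Z} (2).

We set $\delta_n:=u^ne_++u^{-n}e_-$ and $h_n:=u^ne_+-u^{-n}e_-$. By Lemma \ref{lem:QF}, $\int_{F_x}G^n[Z_3]^s$ is a fixed non-zero multiple of
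\[
\bigl(\partial_{\delta_n}\partial_{h_n}\Box+\beta\,\partial_{\delta_n}^3\partial_{h_n}\bigr)\widehat Z_3 .
\]
This is a Laurent polynomial in $u^n$. The coefficient of $u^{4n}$ is $24\beta\widehat Z_3(e_+)$. If $\beta=0$, then the coefficient of $u^{2n}$ is $2(\Box\widehat Z_3)(e_+)$. By Lemma \ref{lem:Z} (3), the polynomial is non-zero in either case. This proves \eqref{eq:nonzero}.

\medskip
Step 3 (The decompositions): Let $\Gamma_n\subset M^{n+1}$ be the set of $(z_0,\dots,z_n)$ such that $(z_{i-1},z_i)\in|\Gamma|$ for all $i$. The numbers in \eqref{eq:nonzero} are intersection numbers on powers of $M$, so the corresponding supports meet.

By the first inequality, the closed set
\[
\{(x,y_1,y_2,z)\in X\times D\times D\times\Gamma_n\mid
\pi(z_0)=\nu(y_1,y_2),\ \pi(z_n)=\nu(x,x)\}
\]
maps onto $X$. Let $W$ be a resolution of a component mapping onto $X$. By Lemmas \ref{lem:Gamma} and \ref{lem:sum}, we have $2\sigma(x)=\sigma(y_1)+\sigma(y_2)$ on $W$.

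By the second inequality, the image in $X$ of the closed set
\[
\{(x,y_1,y_2,z)\in X\times D\times D\times\Gamma_{n'}\mid
\pi(z_0)=\nu(y_1,y_1),\ \pi(z_{n'})=\nu(x,y_2)\}
\]
contains $X\setminus D$. In the same way, we get a variety $W'$ mapping onto $X$ on which $\sigma(x)=2\sigma(y_1)-\sigma(y_2)$. This completes the proof of Proposition \ref{prop:aniso}.

\subsection{The isotropic case}

\begin{prop}\label{prop:iso}
Assume that $\NS(M)$ has a non-zero isotropic vector. Let $n_1,\dots,n_5$ be positive integers with sum $n$. Then $(X,D)$ has a decomposition of weight $(n_j/n,n_k/n)$ for some $j\ne k$.
\end{prop}

By \cite[sect. 2]{MO}, $M$ is birational to a hyperk\"ahler manifold $M'$ with a Lagrangian fibration $p:M'\to\PP^5$. Let $\Gamma$, $G$ and $\sigma'$ be as in Theorem \ref{thm:cycle} and Lemma \ref{lem:Gamma}. We set $f:=c_1(p^*\mathcal O(1))$ and fix an ample class $\omega$ on $M'$.

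Over a dense open subset $U\subset\PP^5$, the fibration is a torsor under an abelian scheme $J\to U$. We denote its fibers by $A_t$. A local Lagrangian section identifies $(M',\sigma')$ with $J=T^*U/\Lambda$, endowed with the canonical form, where $\Lambda$ is a lattice of closed 1-forms. The canonical form is additive for the group law, and it vanishes on torsion sections.

\medskip
Step 1 (A coisotropic subvariety): By \eqref{eq:isotropic} and Lemma \ref{lem:Z} (1), applied to $e=G^{-1}(f)$, we have $\int_{M'}G[Z_1]f^5\omega^2\ne0$. The class $G[Z_1]$ is represented by a 7-cycle supported on $\pr_2(|\Gamma|\cap(Z_1\times M'))$. Hence this set contains a 7-dimensional subvariety which dominates $\PP^5$.

By Lemmas \ref{lem:Gamma} and \ref{lem:sum}, we get a smooth projective variety $Y$ of dimension 7 with morphisms $z:Y\to M'$ and $x:Y\to X$, such that $z$ is generically finite onto its image, $p\circ z$ is surjective, and
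\begin{equation}\label{eq:Y}
\sigma'(z)=2\sigma(x).
\end{equation}

Let $L$ be the image of $dz$ at a general point. By \eqref{eq:Y}, $dz$ embeds $\ker dx$ into $L^\perp$, which has dimension 3. Hence $dx$ is surjective and $dz(\ker dx)=L^\perp$. Since $L+TA_t=TM'$ and $A_t$ is Lagrangian, we have $L^\perp\cap TA_t=0$. Therefore both $x$ and $z$ are generically finite on each component of a general fiber $Y_t$, which is a surface.

\medskip
Step 2 (Curves in the fibers): The classes $x^*D$ and $z^*\omega$ are nef and big on $Y_t$, so their intersection number is positive. Thus $x^{-1}(D)\cap Y_t$ contains a curve which is not contracted by $z$. We take a component of $x^{-1}(D)$ containing such curves for general $t$. Let $C$ be a smooth projective variety, generically finite over this component, on which $x$ lifts to $\widetilde D$. We get morphisms $z:C\to M'$, $y:C\to D$ and $b:C\to B$ with
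\begin{equation}\label{eq:C}
\sigma'(z)=2\sigma(y)=2b^*\sigma_B .
\end{equation}
Shrinking $U$, we assume that $C$ is smooth over $U$. Its fibers $C_t$ are curves.

We claim that the images of the tangent lines of $C_t$ span $\Lie J_t$. If $\lambda\in H^2(M',\R)$ is orthogonal to $f$, then \eqref{eq:Fujiki} gives
\[
\int_{A_t}\lambda\omega^4=\int_{A_t}\lambda^2\omega^3=0 .
\]
The restriction of $\lambda$ to $A_t$ is of type $(1,1)$, so it vanishes by the Hodge--Riemann relations. By Deligne's invariant cycle theorem, the monodromy invariant part of $H^2(A_t,\Q)$ is therefore $\Q\omega$.

The image of $H_1(C_t,\Q)$ in $H_1(A_t,\Q)$ is a non-zero invariant sub-Hodge structure. The restriction of $\omega$ to it, extended by zero on its orthogonal complement, is an invariant class. Hence this image is all of $H_1(A_t,\Q)$, which proves the claim.

\medskip
Step 3 (Adding five points): Let $R$ be the open subset of the 5-fold fiber product of $C$ over $U$ on which the five tangent lines span $\Lie J_t$. It is smooth of dimension 10 and dominates $U$. We take a general point $v_0\in Y$, lying over $t\in U$. The morphism
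\[
R_t\to J_t,\qquad(c_1,\dots,c_5)\mapsto\sum_in_i\bigl(z(c_i)-z(v_0)\bigr)
\]
is \'etale. So it takes a torsion value at some point $c^0$, say of order $m$. We set
\[
W_1:=\Bigl\{(c,v)\in R\times_UY\Bigm| m\sum_in_i\bigl(z(c_i)-z(v)\bigr)=0\Bigr\}.
\]
Then $W_1\to Y$ is \'etale at $w:=(c^0,v_0)$. We write $b_i:=b(c_i)$ and $y_i:=y(c_i)$. By the additivity of the canonical form, \eqref{eq:Y} and \eqref{eq:C} give
\begin{equation}\label{eq:W1}
n\,\sigma(x)=\sum_in_i\,b_i^*\sigma_B
\end{equation}
on $W_1$ near $w$.

Under a local identification of $M'$ with $J$, the map $s(c):=\sum_in_iz(c_i)$ is a local isomorphism from $R$ to $J$. It pulls the canonical form back to $2\sum_in_ib_i^*\sigma_B$. Hence $\sigma_B$ is non-degenerate at each point $b_i(w)$, and $(b_1,\dots,b_5):R\to B^5$ is \'etale at $c^0$.

On $W_1$, the difference $s(c)-nz(v)$ is a torsion section. Since $z$ is an immersion at $v_0$, the map $W_1\to R$ is an immersion at $w$. By \eqref{eq:W1}, the 3-dimensional space $K:=\ker(dx)\subset T_wW_1$ therefore embeds into $\bigoplus_iT_{b_i(w)}B$ as an isotropic subspace for $\sum_in_i\sigma_B$.

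\medskip
Step 4 (Removing three summands): We extend $K$ to a Lagrangian subspace. In a direct sum of symplectic planes, every Lagrangian subspace is transversal to a coordinate Lagrangian subspace $\bigoplus_i\ell_i$, where $\ell_i$ is a line in the $i$-th plane. Thus $K$ injects into $\bigoplus_iT_{b_i(w)}B/\ell_i$. We choose a set $I$ of three indices such that
\[
K\to\bigoplus_{i\in I}T_{b_i(w)}B/\ell_i
\]
is an isomorphism.

For $i\in I$, we take a curve $\gamma_i\subset B$ which is smooth at $b_i(w)$ with tangent line $\ell_i$. The conditions $b_i\in\gamma_i$ for $i\in I$ define a subscheme of $W_1$ which is smooth of dimension 4 at $w$. Its tangent space is complementary to $K$. Hence its component through $w$ dominates $X$.

Let $W$ be a smooth projective model of this component on which $x$ and the $y_i$ are morphisms. Let $j,k$ be the indices outside $I$. By \eqref{eq:W1},
\[
n\,\sigma(x)=n_j\sigma(y_j)+n_k\sigma(y_k)
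\]
on $W$. This completes the proof of Proposition \ref{prop:iso}.

\subsection{Proof of Theorem \ref{thm:main}}

We first let $X$ be as in subsection \ref{subsect:coh}. In the anisotropic case, Proposition \ref{prop:aniso} and Lemma \ref{lem:compose} give a $K$-autocorrespondence with multiplier $-8$. In the isotropic case, we apply Proposition \ref{prop:iso} to $(1,1,1,1,1)$ and to $(1,1,1,1,2)$. The product of the weights is $1/25$ for the first, and $1/36$ or $1/18$ for the second. Thus $X$ has a $K$-autocorrespondence with multiplier in
\[
\mathcal S:=\{-8,\ 25/36,\ 25/18\}.
\]

Now let $X'$ be any projective fourfold of $K3^{[2]}$-type, with a primitive ample class $h'$. The polarized fourfolds with the same square and divisibility form an irreducible moduli space \cite{GHS}, \cite{A}. Hence they all occur in a smooth projective family over an irreducible open subset $\mathcal H$ of a Hilbert scheme.

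Let $2\varepsilon$ be the class of the exceptional divisor of $S^{[2]}$. If $h'$ has divisibility 1, we choose $S$ such that $H$ has the same square as $h'$, and we set $h:=H$. If $h'$ has divisibility 2, then its square is $8k-2$ for some $k\ge1$. In this case we choose $S$ with $(H^2)=2k$ and set $h:=2H-\varepsilon$.

The very general small deformations of $(X_0,h)$ occur in the family over $\mathcal H$. Near such a member, the classifying map from $\mathcal H$ to $\Def(X_0,h)$ is a submersion. So the members having a $K$-autocorrespondence with multiplier in $\mathcal S$ form a non-meager subset of $\mathcal H$.

By Lemma \ref{lem:special}, this subset is a countable union of closed analytic subsets. One of them has non-empty interior, and so it is all of $\mathcal H$. In particular, $X'$ has a dilating $K$-autocorrespondence. \qed

\begin{rem}
Composing the correspondence with itself or with its transpose, and taking dominant components, we get $K$-autocorrespondences with multiplier $\lambda^m$ for every $m\in\Z$.
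\end{rem}

\end{document}
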